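# Mode-locking versus strict monotonicity: sharp rates, exact widths, and arbitrary minimal forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bjerklöv and Jäger proved that the rotation number of a circle homeomorphism forced by an irrational circle rotation is strictly monotone at non-resonant values, and that mode-locking is caused by a trapping annulus. We extend both statements to every minimal base. For forcing by a translation of $\mathbb T^d$ we make them quantitative. We find the exact maximal width of each plateau, the optimal growth exponent at almost every rotation vector, and, for every frequency, the optimal lower bound for the growth at a map that is not mode-locked. No smallness or differentiability is assumed.

## 1. Introduction

### Setting

Let $T$ be a minimal homeomorphism of a compact metric space $X$, and let $\mathbb T=\mathbb R/\mathbb Z$. A *forced map* is a continuous function $(\theta,x)\mapsto F_\theta(x)$ on $X\times\mathbb R$ such that each $F_\theta$ is nondecreasing and $F_\theta(x+1)=F_\theta(x)+1$. Put
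$$F_{t,\theta}=F_\theta+t,\qquad F^n_{t,\theta}=F_{t,T^{n-1}\theta}\circ\dots\circ F_{t,\theta},\qquad f_t(\theta,x)=(T\theta,\;F_{t,\theta}(x)\bmod 1).$$
We omit the index $t$ when $t=0$. For a $T$-invariant probability $\mu$, the rotation number is
$$\rho_\mu(t)=\lim_{n\to\infty}\frac1n\int F^n_{t,\theta}(0)\,d\mu(\theta).$$
It is continuous and nondecreasing in $t$. If $T$ is uniquely ergodic we write $\rho(t)$, and then $F^n_{t,\theta}(x)/n\to\rho(t)$ for all $\theta,x$. These standard facts [H] follow from $|F^{n+m}_{t,\theta}(0)-F^n_{t,\theta}(0)-F^m_{t,T^n\theta}(0)|\le1$.

A *plateau* is a nondegenerate interval on which $\rho_\mu$ is constant. The map $F$ is *mode-locked* if $\rho_\mu$ is constant near $0$.

### Previous results

For homeomorphisms forced by an irrational rotation $\omega$ of $\mathbb T$, Bjerklöv and Jäger [BJ] proved that plateau values lie in $\mathbb Q+\mathbb Q\omega$. They also proved that a mode-locked map has an annulus that some iterate maps into its own interior.

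Over general bases, the corresponding statements are known for $\mathrm{SL}(2,\mathbb R)$ cocycles. They are Johnson's theorem and gap labelling [JM, J, ABD, GK1]. For nonlinear maps, mode-locking is topologically generic in several settings [WZJ, Z, WZ], and [WZ, §3] gives a trapping condition that is sufficient for it.

On the quantitative side, Gorodetski and Kleptsyn [GK2] proved a log-Hölder *upper* bound for increments of the rotation number. Duarte, Gorodetski and Kleptsyn [DGK] expressed these increments through invariant measures. For unforced smooth diffeomorphisms, Matsumoto [M] showed that the upper derivative of $\rho$ is at least $1$ at irrational values. For Schrödinger cocycles, plateau widths have been estimated by reducibility methods, for example in [LYZZ, CGH].

To my knowledge, for general nonlinear forced maps there was no description of plateaus over arbitrary minimal bases, no sharp bound on their widths, and no rate of strict monotonicity. The four theorems below provide these.

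### Arbitrary minimal forcing

The Schwartzman group $\mathfrak S(\mu)$ consists of the numbers $\int\psi\,d\mu$, where $\psi\in C(X,\mathbb R)$ satisfies
$$\psi=h\circ T-h \pmod 1\quad\text{for some }h\in C(X,\mathbb T).\tag{1}$$
A *band of degree $q$* is a closed subset of $X\times\mathbb T$ that, locally over $X$, consists of $q$ disjoint nondegenerate closed arcs with continuously varying endpoints. It is *trapping* for $f_t$ if $f_t$ maps it into its interior and sends distinct arcs into distinct arcs.

**Theorem 1.** *Suppose that $a<b$ and $\rho_\mu(a)=\rho_\mu(b)$ for one invariant probability $\mu$. Then there are an integer $1\le q\le 1/(b-a)$ and a function $\psi$ as in (1) such that:*

1. *$\rho_\nu(t)=\frac1q\int\psi\,d\nu$ for all $t\in[a,b]$ and all invariant probabilities $\nu$;*
2. *$f_t$ has a trapping band of degree $q$ for every $t\in(a,b)$.*

*Conversely, if $f_0$ has a trapping band, then $F$ is mode-locked. Every element of $\mathbb Q\,\mathfrak S(\mu)$ is a plateau value of some forced map.*

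Thus $\rho_\mu$ is strictly monotone wherever its value lies outside $\mathbb Q\,\mathfrak S(\mu)$, and mode-locking does not depend on $\mu$.

### Quasiperiodic forcing

In the remaining theorems $X=\mathbb T^d$ and $T\theta=\theta+\omega$, where $1,\omega_1,\dots,\omega_d$ are rationally independent. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the distance to the integer lattice. Let
$$w(\delta)=\sup\{|F_\theta(x)-F_{\theta'}(x)|:\ \|\theta-\theta'\|\le\delta,\ x\in\mathbb R\}.$$
Call $F$ *$L$-Lipschitz* if $w(\delta)\le L\delta$ for all $\delta$. This imposes no regularity in $x$.

The *label* of $r\in\mathbb Q+\mathbb Q^d\cdot\omega$ is the integer triple $(k,l,q)$ with $r=(k\cdot\omega+l)/q$ and $q\ge1$ minimal.

**Theorem 2 (exact widths).** *Let $F$ be $L$-Lipschitz, $L>0$. The value of $\rho$ on a plateau $[a,b]$ has a label $(k,l,q)$, and*
$$b-a\le\frac{L}{|k|+\max(qL,|k|)}.$$
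*For every $\omega$, $L$ and label, this bound is the supremum of the possible widths, even among real-analytic forced diffeomorphisms.*

The next theorem says that slow growth forces a near-resonance of low order.

**Theorem 3 (quantitative strict monotonicity).** *Let $A=1152(d+2)$, $0<\varepsilon,\delta\le1$ and $w(\delta)\le\varepsilon/4$. Suppose that $|\rho-r|\le\eta$ on an interval of length $\varepsilon$. Then there is $(k,q)\in\mathbb Z^{d+1}\setminus\{0\}$ with*
$$|k|\le A/\delta,\qquad |q|\le A/\varepsilon,\qquad \|qr-k\cdot\omega\|\le A\eta/\varepsilon .$$

The case $d=1$, $\eta=0$ is the answer given in [BJ] to Herman's question.

Call $(\omega,r)$ *Diophantine of exponent $\tau$* if $\|qr-k\cdot\omega\|\ge\gamma(|k|+|q|)^{-\tau}$ for some $\gamma>0$ and all $(k,q)\ne0$. Almost every vector has this property for every $\tau>d+1$. Those with exponent $d+1$ are called badly approximable.

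**Corollary.** *If $F$ is $L$-Lipschitz, $L\ge1$, and $(\omega,\rho(0))$ is Diophantine of exponent $\tau$, then*
$$|\rho(t)-\rho(0)|\ge c(d,\tau)\,\gamma\,L^{-\tau}|t|^{\tau+1}\qquad(|t|\le1).\tag{2}$$
*Let $\Gamma_{\omega,r}(\varepsilon)$ be the infimum of $\rho(\varepsilon)-\rho(0)$ over all $1$-Lipschitz $F$ with $\rho(0)=r$. As $\varepsilon\to0$,*

- *$\Gamma_{\omega,r}(\varepsilon)\asymp\varepsilon^{d+2}$ for badly approximable $(\omega,r)$;*
- *$\Gamma_{\omega,r}(\varepsilon)=\varepsilon^{d+2+o(1)}$ for almost every $(\omega,r)$.*

The last theorem has no arithmetic hypothesis. For $K\ge1$ put
$$\Psi(K)=\min\{\|k\cdot\omega\|:\ k\in\mathbb Z^d,\ 0<|k|\le K\}.$$

**Theorem 4 (locked, or growing at a definite rate).** *There is $B=B(d)$ with the following property. Let $0<\varepsilon,\delta\le1$ and $w(\delta)\le\varepsilon/4$. Then either $\rho$ is constant on $[-\varepsilon/2,\varepsilon/2]$, or*
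$$\rho(\varepsilon)-\rho(-\varepsilon)\ge\frac{\varepsilon^2}{B}\,\Psi\Big(\frac{B}{\varepsilon\delta}\Big).\tag{3}$$
*This is optimal for every $\omega$, in the following sense. Let $\Delta_{\omega,L}(\varepsilon)$ be the infimum of $\rho(\varepsilon)-\rho(-\varepsilon)$ over all $L$-Lipschitz maps that are not mode-locked. There are $c,C,\varepsilon_0>0$, depending only on $d$, such that for $L\ge1$ and $0<\varepsilon\le\varepsilon_0$,*
$$c\,\varepsilon^2\,\Psi(CL\varepsilon^{-2})\le\Delta_{\omega,L}(\varepsilon)\le C\,\varepsilon^2\,\Psi(cL\varepsilon^{-2}).\tag{4}$$

For Lipschitz forcing with one frequency, the optimal exponent is therefore $3$ at badly approximable rotation vectors. Over all unlocked maps with golden mean frequency it is $4$. Optimality refers to bounds that are uniform over the class of maps: the examples are real-analytic diffeomorphisms, but they depend on $\varepsilon$.

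By comparison, the estimates also apply to any family $G_s$ satisfying $G_{s'}\ge G_s+\lambda(s'-s)$ for $s'>s$, with $\lambda>0$.

The comparison of nearby fibres in §4 comes from [BJ, Lemma 3.1]. The use of chains and trapping regions is in the spirit of Conley [C]. Section 3 borrows the idea of comparing translates of hull functions from Aubry–Mather theory. The classification theorem on which [BJ] relies is not used.

"By symmetry" will refer to replacing $F_\theta(x)$ by $-F_\theta(-x)$. This replaces $\rho(t)$ by $-\rho(-t)$ and preserves $w$.

## 2. Proof of Theorem 1

Assume $\rho_\mu(a)=\rho_\mu(b)$. For points in the fibre over $\theta$, put $I_n(x)=[F^n_{a,\theta}(x),F^n_{b,\theta}(x)]$ and define
$$x\prec x'\iff F^n_{b,\theta}(x)\le F^n_{a,\theta}(x')\ \text{ for all }n\ge0.$$
Write $x\approx x'$ if neither $x\prec x'$ nor $x'\prec x$. Monotonicity of the fibre maps gives three facts.

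**(a)** The relation $\prec$ is closed in $(\theta,x,x')$ and invariant under common integer translations. It implies $x<x'$ and $F_\theta(x')-F_\theta(x)\ge b-a$. It persists when $x$ decreases or $x'$ increases, so it is transitive.

**(b)** If $x\prec x'$, $p\in I_n(x)$ and $p'\in I_n(x')$, then $p\prec p'$ over $T^n\theta$.

**(c)** If $x\approx x'$, then $I_n(x)\cap I_n(x')\neq\emptyset$ for all large $n$. Indeed, suppose $x\le x'$. The inequality $F^n_{b,\theta}(x)>F^n_{a,\theta}(x')$ holds for some $n$, hence for all larger $n$, and then $F^n_{a,\theta}(x')$ lies in both intervals.

### Step 1. Maximal configurations

A *$q$-configuration* over $\theta$ is a sequence $(x_i)_{i\in\mathbb Z}$ with $x_i\prec x_{i+1}$ and $x_{i+q}=x_i+1$. By (a), its existence forces $q(b-a)\le1$.

A $1$-configuration exists. Otherwise the increasing open sets $\{F^n_{b,\theta}(x)>F^n_{a,\theta}(x)+1\}$ cover $X\times\mathbb T$, and by compactness one of them is the whole space. Iterating gives $\rho_\mu(b)\ge\rho_\mu(a)+1/n$, a contradiction.

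Let $q$ be the largest integer for which some fibre carries a $q$-configuration. The set of such fibres is closed and forward invariant, so it is all of $X$. Let $P\subset X\times\mathbb R$ be the set of points that belong to a $q$-configuration. It is closed. By (b), $x\in P_\theta$ implies $I_1(x)\subset P_{T\theta}$.

Maximality of $q$ gives:

**(d)** If $x\in P_\theta$, then $I_n(x)$ contains no pair $p\prec p'$.

To see this, take a $q$-configuration with $x_0=x$ and choose $p_i\in I_n(x_i)$. Then $p\prec p'\prec p_1\prec\dots\prec p_{q-1}\prec p+1$ would define a $(q+1)$-configuration.

### Step 2. Classes

The relation $\approx$ is transitive on $P_\theta$. Suppose instead that $x\approx x'\approx x''$ and $x\prec x''$. By (c), for large $n$ we can choose $p\in I_n(x)\cap I_n(x')$ and $p'\in I_n(x')\cap I_n(x'')$. Then $p\prec p'$ by (b), which contradicts (d) for $x'$.

So $\approx$ is an equivalence relation on $P_\theta$, and $\prec$ orders its classes linearly. Fix a $q$-configuration $(x_i)$. Every $x\in P_\theta$ is equivalent to some $x_i$. Otherwise $x_i\prec x\prec x_{i+1}$ for some $i$, which gives a $(q+1)$-configuration. The classes are therefore the compact sets
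$$C_i=\{x\in P_\theta:\ x_{i-1}\prec x\prec x_{i+1}\}.$$
They satisfy $\max C_i<\min C_{i+1}$ and $C_{i+q}=C_i+1$.

### Step 3. The classes form a covering space

Over a point $\theta_0$, choose numbers $s_i$ with $\max C_i<s_i<\min C_{i+1}$ and $s_{i+q}=s_i+1$. For $\theta$ near $\theta_0$, the set $P_\theta$ avoids all $s_i$, because $P$ is closed.

For $\theta$ near $\theta_0$, any two points of $P_\theta\cap(s_{i-1},s_i)$ are also equivalent. Otherwise a limit would give a pair $x\prec x'$ inside $C_i$. Every fibre has exactly $q$ classes modulo $\mathbb Z$. Hence the sets $P_\theta\cap(s_{i-1},s_i)$ are nonempty and are precisely the classes over $\theta$.

Let $Y$ be the space of all classes, with the quotient topology from $P$. We have shown that $\pi:Y\to X$ is a covering, and that the successor map $\sigma$ acts simply transitively on its fibres. The quotient $G=Y/\sigma^q$ is a compact $q$-fold covering of $X$.

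The functions $p^-(z)=\min z$ and $p^+(z)=\max z$ on $Y$ are lower and upper semicontinuous, respectively. They satisfy $p^+<p^-\circ\sigma$.

By (b) and the description of $C_i$, each $F_{t,\theta}$ with $t\in[a,b]$ maps $C_i$ into the class of $F_{a,\theta}(x_i)$. This defines a continuous map $R:Y\to Y$ that covers $T$ and commutes with $\sigma$. It is therefore a homeomorphism.

For functions $u:Y\to\mathbb R$ with $u\circ\sigma^q=u+1$, define
$$(S_tu)(Rz)=F_{t,\pi z}(u(z)).$$
The operator $S_t$ preserves order and both kinds of semicontinuity. It commutes with pointwise limits and finite minima. By construction,
$$S_tp^-\ge p^-,\qquad S_tp^+\le p^+\qquad(a\le t\le b).\tag{5}$$

### Step 4. The rotation number

A partition of unity gives a continuous function $y:Y\to\mathbb R$ with $y\circ\sigma=y+1/q$. The functions $h=qy\bmod1$ and $\psi=q(y\circ R-y)$ descend to $X$ and satisfy (1).

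The functions $p^\pm-y$ are bounded. If $x$ belongs to the class $z$ over $\theta$ and $t\in[a,b]$, then $F^n_{t,\theta}(x)$ belongs to $R^nz$. Hence
$$F^n_{t,\theta}(x)-x=\frac1q\sum_{i=0}^{n-1}\psi(T^i\theta)+O(1)$$
uniformly. This proves assertion 1.

### Step 5. Continuous boundaries

Fix $a<t_-<t<t_+<b$. By (5), the sequence $V_n=S_{t_+}^np^+$ decreases to an upper semicontinuous fixed point $W^+$ of $S_{t_+}$. Likewise $S_{t_-}^np^-$ increases to a fixed point $W^-$ of $S_{t_-}$. We have $W^-\le W^+$, and hence
$$W^-=S_{t_-}W^-<S_{t_+}W^+=W^+ .$$

Let $v$ be the largest lower semicontinuous minorant of $p^+$. The function $S_bv$ is another such minorant, so $S_bv\le v$. The set $\{W^+<v\}\subset G$ is therefore open and forward invariant.

This set is also dense. Indeed, $W^+\le p^+-(b-t_+)$, and $v=p^+$ on the dense set of continuity points of $p^+$. Its complement thus projects to a closed, nowhere dense, backward invariant subset of $X$. By minimality that subset is empty, so $W^+<v$ everywhere.

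By semicontinuity and a partition of unity, there is a continuous $\varphi$ with $W^+<\varphi<v$ and $\varphi\circ\sigma^q=\varphi+1$. The increasing open sets $\{V_n<\varphi\}$ cover $G$. So $S_{t_+}^N\varphi\le V_N<\varphi$ for some $N\ge1$. The continuous function
$$v_*=\min_{0\le n<N}S^n_{t_+}\varphi$$
satisfies $W^+\le v_*\le p^+$ and $S_tv_*<S_{t_+}v_*\le v_*$.

Symmetrically, there is a continuous $u_*$ with $p^-\le u_*\le W^-$ and $S_tu_*>u_*$. Then $u_*<v_*<u_*\circ\sigma$, and the intervals $[u_*(z),v_*(z)]$ project to a trapping band of degree $q$. This proves assertion 2.

### Step 6. The converses

Suppose $f_0$ has a trapping band. For small $|t|$, the maps $F_t$ and $F_0$ send each lifted arc into the same lifted arc. Their orbits from a point of the lifted band stay within distance $1$ of each other. So $\rho_\mu(t)=\rho_\mu(0)$.

Given $q\ge1$ and $h,\psi$ as in (1), consider
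$$F_\theta(x)=x+\frac{\psi(\theta)}q+\frac1{4\pi q}\sin2\pi(qx-h(\theta)).\tag{6}$$
For $|t|\le1/(4\pi q)$, choose $s$ with $\sin 2\pi s=-4\pi qt$. The set $\{qx-h(\theta)=s \bmod 1\}$ is invariant under $F_t$, and the displacement on it is $\psi/q$. So $\rho_\mu(t)=\frac1q\int\psi\,d\mu$ for all these $t$. ∎

## 3. Proof of Theorem 2

**The upper bound.** Apply §2, and call the degree obtained there $q_0$. Write $h(\theta)=k_0\cdot\theta+h_0(\theta)$ with $k_0\in\mathbb Z^d$ and $h_0$ real and continuous. Replace $y$ by $y-h_0/q_0$. The map $z\mapsto(\pi z,y(z))$ then identifies $Y$ with
$$\{(\theta,y)\in\mathbb T^d\times\mathbb R:\ q_0y-k_0\cdot\theta\in\mathbb Z\}.$$
The function $\psi$ now takes values in $k_0\cdot\omega+\mathbb Z$, so it is constant. Thus $R$ is the translation by $(\omega,r)$, where $r$ is the plateau value, and $r$ has a label $(k,l,q)$.

Every integer relation between $1,\omega,r$ is a multiple of the label. Hence $Y$ contains the $R$-invariant group $Y'=\{qy-k\cdot\theta\in\mathbb Z\}$. For the same reason, no nontrivial character of the compact group $G'=Y'/(\{0\}\times\mathbb Z)$ is trivial on $(\omega,r)$. So $R$ is ergodic for Haar measure on $G'$.

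Put $\varepsilon=b-a$. Take $g=(s,c)\in\mathbb R^d\times\mathbb R$ with $qc-k\cdot s\in\mathbb Z$ and $L|s|<\varepsilon$. Suppose $z=(\theta,y)\in Y'$ satisfies $p^-(z+g)\le p^+(z)$. Then (5) gives
$$p^-(Rz+g)\le F_{\theta+s}(p^-(z+g))+a\le F_\theta(p^+(z))+L|s|+a\le p^+(Rz)-(\varepsilon-L|s|).$$
By ergodicity, the function $p^-(\cdot+g)-p^+$ is either positive almost everywhere or at most $-(\varepsilon-L|s|)$ almost everywhere.

Its integral over $G'$ equals $c+I$, where $I=\int_{G'}(p^--p^+)$, because $p^--y$ is a function on $G'$. Consequently the linear form $qc-k\cdot s$ takes no integer value on the convex set
$$\{(s,c):\ -(\varepsilon-L|s|)<c+I<0\}.$$
The range of the form on this set is an interval of length $\varepsilon|k|/L+\varepsilon\max(q,|k|/L)$. That length must be at most $1$, which is the stated bound.

**Optimality.** Let $W$ denote the bound, and first suppose $k\ne0$. Let $g$ be the periodic piecewise linear function that rises by $W$ with slope $L/|k|$ and then falls by $W$ with slope $-1/\max(q,|k|/L)$. By the definition of $W$, its period is $1$. The map
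$$F_\theta(x)=x+r+g(qx-k\cdot\theta)$$
is nondecreasing in $x$ and $L$-Lipschitz. As for (6), $\rho=r$ on $[-\max g,-\min g]$, an interval of length $W$.

For $k=0$, use the falling slope $-1/q$ and let the rising slope tend to infinity. In both cases, replacing $g$ by a Fejér mean of $(1-s)g$, with small $s>0$, gives real-analytic diffeomorphisms whose widths approach $W$. ∎

## 4. Proof of Theorem 3

### Chains

Let $(\theta_i,x_i)_{i\ge0}$ be a sequence in $\mathbb T^d\times\mathbb R$ with
$$\|\theta_i-\theta_0-i\omega\|\le\Delta,\qquad x_{i+1}\le F_{\theta_i}(x_i)+e .$$
By induction, $x_i\le F^i_{e+w(\Delta),\theta_0}(x_0)$. Therefore
$$\limsup_{i\to\infty}\frac{x_i}{i}\le\rho(e+w(\Delta)).\tag{7}$$

We build such *chains* from orbit segments of $F$ of positive length, translated vertically by integers. At a *jump*, the endpoint of one segment is replaced by the starting point of the next. A jump may raise the height by at most $e$, and may lower it arbitrarily. The *offset* $\theta_i-\theta_0-i\omega$ is the sum of the base displacements of the preceding jumps.

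Call $(\omega,r)$ *$(N,\delta,\kappa)$-dense* if for each $(\phi,y)\in\mathbb T^{d+1}$ there is $n\in\{1,\dots,N\}$ with $\|n\omega-\phi\|\le\delta$ and $\|nr-y\|\le\kappa$. The same then holds for any $N$ consecutive integers.

**Proposition 5.** *Let $(\omega,r)$ be $(N,\delta,\kappa)$-dense and let $0<e\le1$. If $|\rho(t)-r|\le\eta$ for all $|t|\le e+w(18\delta)$, then*
$$e\le24\kappa+36N\eta .$$

*Proof.* Consider quadruples $(\theta,x,n,j)$ with $n\ge1$, $j\in\mathbb Z$ and $\|n\omega\|\le2\delta$. Call such a quadruple

- an *upper loop*, with excess $j-nr$, if $F^n_\theta(x)+e\ge x+j$;
- a *lower loop*, with excess $nr-j$, if $F^n_\theta(x)-e\le x+j$.

Let $\Omega$ be the supremum of $\text{excess}/(n+N)$ over loops of both kinds. It is finite because $F_\theta(x)-x$ is bounded. We claim that
$$\Omega\le9\eta+5\kappa/N.\tag{8}$$
To prove this, we repeat a nearly extremal loop and then cancel the accumulated offset at a controlled cost.

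We may assume $\Omega>5\kappa/N$. By symmetry, we may also assume that there is an upper loop $(\theta_0,x_0,n,j)$ with
$$j-nr\ge\tfrac12\Omega(n+N).$$
The fibre maps are surjective, so $(\theta_0,x_0)$ extends to a full orbit $(\theta_i,x_i)_{i\in\mathbb Z}$ of $F$.

*Cancelling an offset.* For each $(\phi,y)\in\mathbb T^d\times\mathbb R$ choose $p\in\{n+1,\dots,n+N\}$ and $m\in\mathbb Z$ with
$$\|p\omega-\phi\|\le\delta,\qquad|pr-m-y|\le\kappa,$$
and put $U(\phi,y)=x_p-m$. Define $U'(\phi,y)=x_{p'}-m'$ in the same way, but with $p'\in\{-N,\dots,-1\}$. Make these choices measurably for $y\in[0,1)$ and extend them equivariantly. Then $U-y$ and $U'-y$ are bounded measurable functions on $\mathbb T^{d+1}$.

Let $c=3\Omega(n+N)+3\kappa$. We have
$$U(\phi,y+c)>U'(\phi,y)\quad\text{for all }(\phi,y).$$
Otherwise the corresponding integers give a lower loop $(\theta_{p'},x_{p'},p-p',m-m')$. Its excess is at least
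$$c-2\kappa>3\Omega(n+N)\ge\Omega(p-p'+N),$$
which contradicts the definition of $\Omega$.

The integral of $U(\phi,y+c)-U'(\phi+s,y)$ over $\mathbb T^{d+1}$ does not depend on $s\in\mathbb T^d$, and it is positive for $s=0$. So for every $s$ the integrand is positive somewhere. This gives $p,p'$ in the above ranges and an integer $j'=m-m'$ with
$$x_p>x_{p'}+j',\qquad\|(p'-p)\omega-s\|\le2\delta,\qquad j'-(p-p')r\ge-c-2\kappa.\tag{9}$$

*A fast chain.* Starting from $(\theta_0,x_0)$, perform the following cycle. Each stage is translated vertically by the integer accumulated so far.

1. Eight times, follow the orbit from time $0$ to time $n$ and jump to $(\theta_0,x_0+j)$.
2. Apply (9) with $s$ equal to minus the current offset. Follow the orbit from time $0$ to time $p$, jump to $(\theta_{p'},x_{p'}+j')$, and follow the orbit from time $p'$ to time $0$.

The cycle ends at an integer translate of its starting point, so it can be repeated forever. After each cycle the offset has norm at most $2\delta$. At all times it has norm at most $18\delta$.

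A cycle has duration $\ell=8n+p-p'\le9(n+N)$. It raises the height by
$$8j+j'\ \ge\ \ell r+4\Omega(n+N)-c-2\kappa\ =\ \ell r+\Omega(n+N)-5\kappa\ \ge\ \ell\Big(r+\frac{\Omega-5\kappa/N}{9}\Big).$$
By (7), $\eta\ge(\Omega-5\kappa/N)/9$. This is (8).

*Conclusion.* Let $M=\lfloor1/e\rfloor+1$, so that $M\ge2$ and $e/2\le1/M<e$. For $0\le i<M$ choose $n_i\in\{1,\dots,N\}$ with $\|n_i\omega\|\le\delta$ and $\|n_ir-i/M\|\le\kappa$.

Along any orbit of $F$, there are two indices $i\ne i'$ such that the heights at times $n_i$ and $n_{i'}$ are within $1/M$ of each other modulo $1$. Put $n=|n_i-n_{i'}|<N$. Then $\|nr\|\ge1/M-2\kappa$.

If $n\ge1$, the segment between these two times is both an upper and a lower loop, with the same $j$. So (8) gives $\|nr\|\le18N\eta+10\kappa$. This inequality is trivial if $n=0$. Hence $e/2\le1/M\le18N\eta+12\kappa$. ∎

### Transference

We use Banaszczyk's theorem [Ba]: for a full-rank lattice in $\mathbb R^m$, the covering radius times the length of a shortest nonzero dual vector is at most $m/2$. From now on $D=d+2$.

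**Lemma 6.** *Let $0<\delta,\kappa\le1$. Let $\chi$ be the minimum of $\|qr-k\cdot\omega\|$ over all $(k,q)\ne0$ with $|k|\le D/\delta$ and $|q|\le D/\kappa$. If $\chi>0$, then $(\omega,r)$ is $(N,\delta,\kappa)$-dense for some $N\le4D/\chi$.*

*Likewise, $\{n\omega\}_{n=1}^N$ is $\delta$-dense in $\mathbb T^d$ for some $N\le4D/\Psi(D/\delta)$.*

*Proof.* Put $M=\lceil D/\chi\rceil$. The lattice
$$\Big\{\Big(\frac{n\omega-m}{\delta},\frac{nr-j}{\kappa},\frac nM\Big):\ n,j\in\mathbb Z,\ m\in\mathbb Z^d\Big\}$$
has dual $\{(\delta k,\ \kappa q,\ M(l-k\cdot\omega-qr))\}$, where $k,q,l$ are integral. Every nonzero dual vector has length at least $D$. So the covering radius is at most $1/2$.

Approximating the point $(\phi/\delta,y/\kappa,1)$ by a lattice vector gives a suitable $n\in[M/2,3M/2]$. Take $N=2M$. For the second assertion, omit the middle coordinate. ∎

**Proof of Theorem 3.** Add a constant to $F$ so that the interval is $[-\varepsilon/2,\varepsilon/2]$. Apply Lemma 6 with the parameters $\delta/18$ and $\kappa=\varepsilon/192$. The pair $(k,q)$ attaining $\chi$ satisfies the required size bounds.

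If $\chi=0$ we are done. Otherwise Proposition 5 with $e=\varepsilon/4$ gives
$$\varepsilon/8\le36N\eta\le144D\eta/\chi,$$
that is, $\chi\le A\eta/\varepsilon$. ∎

To obtain (2), apply Theorem 3 to the interval between $0$ and $t$, with $r=\rho(0)$, $\varepsilon=|t|$ and $\delta=\varepsilon/(4L)$. This gives
$$\gamma\,(5AL/\varepsilon)^{-\tau}\le A\,|\rho(t)-\rho(0)|/\varepsilon .$$

## 5. The lower bounds in Theorem 4

The next proposition estimates how quickly $\rho$ moves away from a resonance once it has passed it.

**Proposition 7.** *Let $r_*=(k\cdot\omega+l)/q$ with $k,l,q$ integral and $q\ge1$, and suppose $\rho(0)>r_*$. Let $e,\beta>0$ satisfy $|k|\beta\le e/4$, and let $\{n\omega\}_{n=1}^N$ be $\beta$-dense. Then*
$$\rho\big(e+w(q\beta)\big)\ge r_*+\frac e{2qN}.$$

*Proof.* We first show that for every $c\in\mathbb R$ there is $\phi\in\mathbb R^d$ such that $\xi=k\cdot\phi/q+c$ satisfies
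$$F^{qn}_\phi(\xi)\ge\xi+qnr_*\quad\text{for all }n\ge1.\tag{10}$$
Suppose not, and write $g(\phi)=k\cdot\phi/q+c$. Then every $\phi$ admits $n\ge1$ with
$$F^{qn}_\phi(g(\phi))<g(\phi)+qnr_*=g(\phi+qn\omega)+nl.$$
Since $nl$ is an integer, we can iterate this using monotonicity. We get $F^m_\phi(g(\phi))\le g(\phi)+mr_*$ for arbitrarily large $m$, which contradicts $\rho(0)>r_*$.

For $i\ge0$ choose $(\phi_i,\xi_i)$ satisfying (10) with $c=ie/2$. By $\beta$-density we can successively choose $n_i\in\{1,\dots,N\}$ and $m_i\in\mathbb Z^d$ so that the vectors
$$b_i=\phi_{i+1}-\phi_i-q(n_i\omega-m_i)$$
satisfy $|b_0+\dots+b_i|\le q\beta$. In particular $|b_i|\le2q\beta$. With the integer $j_i=k\cdot m_i+ln_i$, we have
$$\xi_{i+1}+j_i-\xi_i-qn_ir_*=\frac{k\cdot b_i}q+\frac e2\le e.\tag{11}$$

Follow the orbit of $(\phi_i,\xi_i)$ for $qn_i$ steps, and then jump to $(\phi_{i+1},\xi_{i+1}+j_i)$. By (10) and (11), this defines a chain whose offsets have norm at most $q\beta$.

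Sum the equality in (11) over the first $I$ segments. They have total duration $\ell\le IqN$, and they raise the height by $\ell r_*+Ie/2+O(1)$. Now apply (7). ∎

**Proof of (3).** Put $\eta=\rho(\varepsilon)-\rho(-\varepsilon)$ and $B=64AD$. Theorem 3, applied with $r=\rho(0)$, gives integral $k,l,q$ with $(k,q)\ne0$ and
$$|k|\le A/\delta,\qquad0\le q\le A/\varepsilon,\qquad|q\rho(0)-k\cdot\omega-l|\le A\eta/\varepsilon .$$
If $q=0$, then $\eta\ge\varepsilon\,\Psi(A/\delta)/A$, which implies (3).

If $q\ge1$, let $r_*=(k\cdot\omega+l)/q$. Then
$$|\rho(\pm\varepsilon)-r_*|\le\eta+\frac{A\eta}{q\varepsilon}\le\frac{2A\eta}{q\varepsilon}.$$
Suppose $\rho$ is not constant on $[-\varepsilon/2,\varepsilon/2]$. Then $\rho(\varepsilon/2)>r_*$ or $\rho(-\varepsilon/2)<r_*$. By symmetry, assume the former.

Apply Proposition 7 to $F+\varepsilon/2$, with $e=\varepsilon/4$ and $\beta=\varepsilon\delta/(16A)$. These choices give $|k|\beta\le e/4$ and $q\beta\le\delta$. With $N$ from Lemma 6, we obtain
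$$\frac{2A\eta}{q\varepsilon}\ \ge\ \rho(\varepsilon)-r_*\ \ge\ \frac{\varepsilon}{8qN}\ \ge\ \frac{\varepsilon}{32Dq}\,\Psi\Big(\frac{16AD}{\varepsilon\delta}\Big).$$
The factor $q$ cancels. Since $\Psi$ is nonincreasing, (3) follows. ∎

Taking $\delta=\varepsilon/(4L)$ gives the lower bound in (4).

## 6. Optimality of the rates

### The upper bound in (4)

We construct a map that has two very close resonances and whose orbits are all slowed down by barriers.

Let $\alpha=1/(40\sqrt d)$, $q=\lfloor\alpha/(8\varepsilon)\rfloor$ and $q'=2q+1$. Take $\varepsilon$ small enough that $q\ge60$ and $q^{-2}\le\varepsilon$. Choose $K\in\mathbb Z^d$ and $p\in\mathbb Z$ with
$$0<|K|\le Lq^2,\qquad|K\cdot\omega+p|=\Psi(Lq^2)=:\chi .$$
Write $K=qm+k$ with $m,k\in\mathbb Z^d$ and $|k|\le q\sqrt d/2$, and put $k'=2k-m$. Then $q'k-qk'=K$ and $|k|+|k'|\le3\sqrt d\,Lq$. The resonances
$$r=\frac{k\cdot\omega+p}{q},\qquad r'=\frac{k'\cdot\omega+2p}{q'}$$
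satisfy $|r-r'|=\chi/(qq')>0$. Define
$$F_\theta(x)=x+r+\frac\alpha q\,\sin2\pi(qx-k\cdot\theta)\,\sin2\pi(q'x-k'\cdot\theta).$$
This map is $L$-Lipschitz. It is a diffeomorphism in $x$ because $8\pi\alpha<1$.

*An unlocked parameter.* The sequence $(n\omega,nr)$ is an orbit of $F_0$, and $(n\omega,nr')$ is an orbit of $F_{r'-r}$. So $\rho(0)=r\ne r'=\rho(r'-r)$. Hence $F+t_0$ is not mode-locked for some $t_0$ with $|t_0|\le|r-r'|\le\varepsilon$.

*Slow growth.* Let $|t|\le2\varepsilon$, so that $|qt|\le\alpha/4$. Write an orbit of $F_t$ over $\theta_n=n\omega$ as $x_n=nr+z_n/q$. Put $\lambda=q'(r-r')$, so that $|\lambda|=\chi/q$. Then
$$z_{n+1}=z_n+qt+\alpha\, g(z_n,n\lambda),\qquad g(z,\phi)=\sin(2\pi z)\,\sin2\pi\big((2+\tfrac1q)z+\phi\big).\tag{12}$$
The right side of the recursion is increasing in $z_n$.

For any $\phi$, the function $s\mapsto\sin(2\pi s)\sin2\pi(2s+\phi)$ has modulus at least $1/2$ at $s=1/8$ or at $s=1/4$. It changes sign under $s\mapsto s+1/2$. Moreover $2\pi(1/q+1/60)<1/4$. Hence, for every $\phi$ and every integer $i$, the interval $[i,i+1]$ contains points $z^+,z^-$ with
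$$g(z^+,\phi')\ge\tfrac14,\qquad g(z^-,\phi')\le-\tfrac14\qquad\text{whenever }|\phi'-\phi|\le\tfrac1{60}.$$

Given $n$, take $\phi=n\lambda$ and choose such points with $z_n-2\le z^+\le z_n\le z^-\le z_n+2$. The recursion (12) preserves $[z^+,z^-]$ during the next $M=\lceil1/(60|\lambda|)\rceil$ steps. Thus $|z_{n+M}-z_n|\le2$ for every $n$, and
$$|\rho(t)-r|\le\frac2{qM}\le\frac{120\chi}{q^2}.$$
Applying this at $t=t_0\pm\varepsilon$ gives $\Delta_{\omega,L}(\varepsilon)\le240\,q^{-2}\,\Psi(Lq^2)$. Since $q\ge\alpha/(16\varepsilon)$, this completes the proof of Theorem 4. ∎

### The upper bounds in the Corollary

Let $(\omega,r)$ be Diophantine of exponent $d+1+\zeta$, where $\zeta\ge0$. Constants may now depend on $\omega$, $r$ and $\zeta$. For $Q\ge1$ consider the unimodular lattice
$$\big\{\big(k/Q,\ q/Q,\ Q^{d+1}(k\cdot\omega+l-qr)\big):\ k\in\mathbb Z^d,\ q,l\in\mathbb Z\big\}.$$
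Its nonzero vectors have length at least $cQ^{-\zeta}$. By Minkowski's second theorem, its covering radius is at most $H=CQ^{(d+1)\zeta}$.

Take a lattice point within distance $H$ of $(0,2H,2H)$. It gives a resonance $r_*=(k\cdot\omega+l)/q$ with
$$|k|\le HQ\le q\le3HQ,\qquad0<r_*-r\le3Q^{-d-2}.$$
For small $\varepsilon$, choose $Q$ so that $20HQ=1/\varepsilon$.

Consider the map (6) with $h(\theta)=k\cdot\theta$ and $\psi=k\cdot\omega+l$. It is $1$-Lipschitz, and it has a plateau with value $r_*$ and length at least $1/(2\pi q)\ge\varepsilon$. By continuity, $\rho(t_1)=r$ for some $t_1$ to the left of this plateau. Then $\rho(t_1+\varepsilon)\le r_*$. Using the map $F+t_1$, we get
$$\Gamma_{\omega,r}(\varepsilon)\le3Q^{-d-2}\le C'\varepsilon^{(d+2)/(1+(d+1)\zeta)}.$$

For badly approximable vectors take $\zeta=0$. For almost every vector, $\zeta>0$ can be taken arbitrarily small. Together with (2), this proves the Corollary. ∎
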